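\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[margin=1.08in]{geometry}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!55!black,citecolor=blue!55!black,urlcolor=blue!55!black]{hyperref}

\numberwithin{equation}{section}
\newtheorem*{LNNconjecture}{The Lee--Naber--Neumayer conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\dbarV}[1]{d\overline V_{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal{W}}

\title[On the $L^1$ scalar curvature conjecture]{On the $L^1$ scalar curvature conjecture of Lee, Naber and Neumayer}
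\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider closed Riemannian manifolds $(M^n,g)$ with scalar curvature $R_g\geq-\delta$ and Perelman entropy $\nu(g,2)\geq-\delta$. Lee, Naber and Neumayer conjectured that the average of $|R_g|$ is small when $\delta$ is small. We disprove this in every dimension $n\geq3$, and we determine the order of the critical exponent: the average of $|R_g|^q$ is a priori bounded for $q<1-C_n\delta$, and it can be arbitrarily large for $q\geq1-c_n\delta$. The counterexamples have positive scalar curvature and are $C^0$-close to a round sphere.
\end{abstract}

\maketitle

\section{Introduction}
On a closed surface, the Gauss--Bonnet formula turns a lower bound for the curvature into an upper bound for its $L^1$ norm. Petrunin \cite{Petrunin} extended this to all dimensions: if $(M^n,g)$ is complete with sectional curvature at least $-1$, then the scalar curvature satisfies
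\begin{equation}\label{eq:petrunin}
\int_{B_1(x)}|R_g|\,dV_g\leq C(n).
\end{equation}
One would like to know how much of the hypothesis is needed. A lower bound for the Ricci curvature alone is not enough, by the collapsing examples of Xu and of Hao and Zhu (see \cite{Xu}); the noncollapsed problem is discussed by Naber \cite{Naber}. Lee, Naber and Neumayer \cite{LNN} kept only a lower bound for the scalar curvature, and expressed noncollapsing through Perelman's entropy. Their hypothesis is
\begin{equation}\label{eq:hypothesis}
R_g\geq-\delta\qquad\text{and}\qquad\nu(g,2):=\inf_{0<\tau<2}\mu(g,\tau)\geq-\delta .
\end{equation}
Under \eqref{eq:hypothesis} they developed a regularity and compactness theory, and they proposed the following analogue of \eqref{eq:petrunin}. Here $\dbarV g:=V_g(M)^{-1}dV_g$.

\begin{LNNconjecture}
For $n\geq2$ and $\eps>0$ there is $\delta=\delta(n,\eps)>0$ such that every closed Riemannian manifold $(M^n,g)$ satisfying \eqref{eq:hypothesis} has
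\begin{equation}\label{eq:conjecture}
\int_M|R_g|\,\dbarV g\leq\eps .
\end{equation}
\end{LNNconjecture}

The main evidence is a theorem in \cite{LNN}: for each $q\in(0,1)$ and $\eps>0$ there is $\delta=\delta(n,q,\eps)>0$ such that \eqref{eq:hypothesis} implies
\begin{equation}\label{eq:LNN-theorem}
\int_M|R_g|^q\,\dbarV g\leq\eps .
\end{equation}
Its proof uses the Ricci flow, which is smoothing under \eqref{eq:hypothesis} by results going back to Perelman \cite{Perelman}, Hein and Naber \cite{HeinNaber} and Wang \cite{Wang}. It is also known that bounds on scalar curvature and entropy give poor control of distances. Examples were found in \cite{LNN}, by Kazaras and Xu \cite{KX} for scalar curvature, and very recently by Buzano and Wang \cite{BW} for metrics whose entropy is almost that of the sphere. Those constructions concern the distance function. To our knowledge, \eqref{eq:LNN-theorem} has remained the best result on \eqref{eq:conjecture}.

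We settle the conjecture and find the estimate that replaces it.

\begin{theorem}\label{thm:main}
The Lee--Naber--Neumayer conjecture is false for every $n\geq3$. More precisely, there are positive constants $\delta_n,c_n,C_n$ such that the following statements hold for $0<\delta\leq\delta_n$.
\begin{itemize}
\item[(1)] If a closed manifold $(M^n,g)$ satisfies \eqref{eq:hypothesis}, then
\begin{equation}\label{eq:weak-type}
\overline V_g(\{R_g>\lambda\})\leq\frac{C_n\sqrt\delta}{\lambda}\,\max\{1,\lambda\}^{C_n\delta}
\qquad\text{for all }\lambda>0 .
\end{equation}
In particular, $\int_M|R_g|^q\,\dbarV g\leq C(n,q,\delta)$ whenever $0<q<1-C_n\delta$.
\item[(2)] There are smooth metrics $g_k$ on $\Sph^n$, of positive scalar curvature and satisfying \eqref{eq:hypothesis}, such that
\begin{equation}\label{eq:divergence}
\lim_{k\to\infty}\int_{\Sph^n}R_{g_k}^q\,\dbarV{g_k}=\infty\qquad\text{for all }q\geq1-c_n\delta .
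\end{equation}
\end{itemize}
\end{theorem}

So the integral in \eqref{eq:conjecture} is not even bounded, no single $\delta$ works in \eqref{eq:LNN-theorem} for all $q<1$, and the loss of integrability has exactly the order $\delta$. The estimate \eqref{eq:weak-type} contains \eqref{eq:LNN-theorem}. In dimension two the conjecture is true; see Remark \ref{rem:surface}.

Our approach comes from the proof of Bray's conjecture by Jiang, Li and Wang \cite{JLW}. They bound the entropy from below by spherical rearrangement together with a scalar curvature lower bound, and play this against its monotonicity along the Ricci flow. We use these two mechanisms for the two halves of Theorem \ref{thm:main}. For (2), we deform the round metric conformally by the Newtonian potential of a self-similar measure. The conformal factor gains a factor $1+\eta$ in each generation, and so does the total scalar curvature. Nevertheless, a diffeomorphism brings the metric within $O(\eta)$ of the round one, uniformly in the number of generations, and rearrangement then shows that only $O(\eta)$ of entropy is lost. For (1), the pointwise bound $|\Rm|\leq C\sqrt\delta/t$ along the flow is too weak to give a loss of order $\delta$. We show that the part of the scalar curvature which is created by the flow obeys the better bound $C\delta/t$, and that only this part matters for the growth of the total scalar curvature as $t\to0$.

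Section \ref{sec:pre} collects the results that we quote. Section \ref{sec:key} contains the entropy comparison, the construction, and the estimates along the flow. Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}. In Section \ref{sec:application} we draw consequences for $C^0$ convergence and for the ADM mass.

\section{Preliminaries}\label{sec:pre}

We rely on three standard tools. Manifolds are connected and smooth. The letters $c$ and $C$ denote positive constants that depend only on $n$ and may change from line to line.

\subsection{\bf Perelman's entropy}
Let $(M^n,g)$ be closed. As in \cite{JLW}, for $\tau>0$ and $0\leq v\in H^1(M)$ with $\int_Mv^2\,\dbarV g=1$ we write
\begin{equation}\label{eq:W}
\W_g(v,\tau):=\int_M\left(4\tau|\nabla v|^2+\tau R_gv^2-v^2\log v^2\right)\dbarV g
+\log V_g(M)-\frac n2\log(4\pi\tau)-n .
\end{equation}
Then $\mu(g,\tau)$ is the infimum of \eqref{eq:W} over such $v$, and $\nu(g):=\inf_{\tau>0}\mu(g,\tau)$. By \cite[Section 3.1]{Perelman},
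\begin{equation}\label{eq:mu-basic}
\mu(\Lambda g,\Lambda\tau)=\mu(g,\tau)\quad\text{for }\Lambda>0,
\qquad\lim_{\tau\to0}\mu(g,\tau)=0 .
\end{equation}

\subsection{\bf Spherical rearrangement}
For $s\in(0,1)$, let $I(s)$ be the area of the boundary of a cap of volume $s|\Sph^n|$ in the unit sphere, divided by $|\Sph^n|$. Caps are isoperimetric, and $I$ is concave with $I(0)=I(1)=0$. For a function $v\geq0$ on $M$, let $v^\star$ be the radially nonincreasing function on $\Sph^n$ that has the same distribution as $v$ with respect to the normalized volumes. We use the following form of the P\'olya--Szeg\H o inequality (see \cite{BerardMeyer} and \cite[Chapter IV]{Berard}).

\begin{theorem}\label{thm:PS}
Let $(M^n,g)$ be closed and $\kappa>0$. Suppose that
\begin{equation}\label{eq:isoperimetric}
\frac{\operatorname{Area}_g(\partial\Omega)}{V_g(M)}\geq\sqrt\kappa\,I\big(\overline V_g(\Omega)\big)
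\end{equation}
for every open set $\Omega\subset M$ with smooth boundary. If $0\leq v\in H^1(M)$, then $v^\star\in H^1(\Sph^n)$ and
$$
\int_M|\nabla v|^2\,\dbarV g\geq\kappa\int_{\Sph^n}|\nabla v^\star|^2\,\dbarV{\Sph^n}.
$$
\end{theorem}

\subsection{\bf Ricci flow and the conjugate heat kernel}
Let $g(s)$ be the solution of $\partial_sg=-2\Ric$ on a closed manifold with $g(0)=g$, and put $\Box=\partial_s-\Delta$. The following facts are in \cite[Chapters 6 and 7]{ChowKnopf}. The flow exists as long as its curvature is bounded. One has $\partial_s\,dV=-R\,dV$ and $\Box R=2|\Ric|^2$, so lower bounds for $R$ are preserved. Moreover,
\begin{equation}\label{eq:evolution}
\Big|\Box|\Rm|^2+2|\nabla\Rm|^2\Big|\leq C|\Rm|^3,\qquad
\Box|\nabla\Rm|^2+2|\nabla^2\Rm|^2\leq C|\Rm||\nabla\Rm|^2 .
\end{equation}
If $|\Rm|\leq1/s$ for $0<s\leq t$, then Shi's estimate gives $|\nabla\Rm|\leq Cs^{-3/2}$ on the same interval.

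Fix a point $(x,t)$ of the flow with $t>0$. The conjugate heat kernel based at $(x,t)$ defines probability measures
$$
dK_s=(4\pi\tau)^{-n/2}e^{-f}\,dV_{g(s)},\qquad0\leq s<t,\quad\tau:=t-s,
$$
which converge to the Dirac mass at $x$ as $s\to t$. For every smooth function $\varphi$ on spacetime,
\begin{equation}\label{eq:duality}
\frac d{ds}\int_M\varphi\,dK_s=\int_M\Box\varphi\,dK_s .
\end{equation}
Set
\begin{equation}\label{eq:S}
S:=\Ric+\nabla^2f-\frac{g(s)}{2\tau}.
\end{equation}
The entropy of $K_s$ at scale $\tau$ is nonpositive, and its derivative in $s$ is $2\tau\int_M|S|^2\,dK_s$; see \cite[Sections 3 and 9]{Perelman} and \cite{Ni}. At $s=0$ it is at least $\mu(g,t)$. This gives the form of monotonicity that we need.

\begin{theorem}\label{thm:Perelman}
For every base point $(x,t)$,
\begin{equation}\label{eq:production}
\int_0^t2\tau\int_M|S|^2\,dK_s\,ds\leq-\mu(g,t).
\end{equation}
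\end{theorem}

\section{Key Lemmas}\label{sec:key}

We begin with a version of the entropy comparison \cite[Proposition 3.1]{JLW}, in which $C^0$-closeness takes the place of the Ricci lower bound. The use of symmetrization to estimate $\W$ goes back to \cite[Section 10]{Perelman}. Its advantage here is that it leaves the term $\int v^2\log v^2$ unchanged, so that the error is uniform as $\tau\to0$.

\begin{proposition}\label{prop:comparison}
Let $g$ be a smooth metric on $\Sph^n$ with $e^{-a}g_{\Sph^n}\leq g\leq e^ag_{\Sph^n}$ and $R_g\geq n(n-1)$, where $a>0$. Then, for every $\tau>0$,
\begin{equation}\label{eq:comparison}
\mu(g,\tau)\geq\mu\big(g_{\Sph^n},e^{-4na}\tau\big)-3n^2a .
\end{equation}
\end{proposition}

\begin{proof}
Let $\Omega$ have normalized volume $s\in(0,1)$ for $g$ and $s_0$ for $g_{\Sph^n}$. Then $s_0\geq e^{-na}s$ and $1-s_0\geq e^{-na}(1-s)$. By concavity,
$$
I(s_0)\geq\min\Big\{\frac{s_0}s,\frac{1-s_0}{1-s}\Big\}I(s)\geq e^{-na}I(s).
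$$
The isoperimetric inequality on the round sphere gives $\operatorname{Area}_g(\partial\Omega)/V_g(\Sph^n)\geq e^{-na}I(s_0)$. Hence \eqref{eq:isoperimetric} holds with $\kappa=e^{-4na}$.

Let $v$ be admissible in \eqref{eq:W}. The integrals of $v^2$ and of $v^2\log v^2$ do not change when $v$ is replaced by $v^\star$. Theorem \ref{thm:PS} and $R_g\geq\kappa n(n-1)$ therefore give
$$
\W_g(v,\tau)\geq\W_{g_{\Sph^n}}(v^\star,\kappa\tau)+\log\frac{V_g(\Sph^n)}{|\Sph^n|}+\frac n2\log\kappa
\geq\mu(g_{\Sph^n},\kappa\tau)-\frac{na}2-2n^2a .
$$
This implies \eqref{eq:comparison}.
\end{proof}

We now construct the metrics to which Proposition \ref{prop:comparison} will be applied. Let $n\geq3$ and $m:=n-2$, and let $g_E$ be the Euclidean metric on $\R^n$. Fix an integer $\ell=\ell(n)$ with $\ell^{2/m}\geq40\sqrt n$. Put $N:=\ell^n$, and let $p_1,\dots,p_N$ be the points of the grid $(2\ell\sqrt n)^{-1}\{0,\dots,\ell-1\}^n$. Let $\eta\in(0,1)$ be sufficiently small in terms of $n$, and define
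\begin{equation}\label{eq:parameters}
b:=1+\eta,\qquad r:=(bN)^{-1/m},\qquad\text{so that}\quad N^{-1}r^{-m}=b .
\end{equation}
Since $r\leq(40\ell\sqrt n)^{-1}$, we have $r\leq1/40$ and $|p_i-p_{i'}|\geq20r$ for $i\neq i'$. Also $|p_i|<1/2$.

For a word $\alpha$ of length $|\alpha|=j$ in the letters $1,\dots,N$, let $\alpha|l$ be its initial segment of length $l$. Define points and open balls by
$$
x_\emptyset:=0,\qquad x_{\alpha i}:=x_\alpha+r^jp_i,\qquad B_\alpha:=B(x_\alpha,r^j),\qquad3B_\alpha:=B(x_\alpha,3r^j).
$$
Then
\begin{equation}\label{eq:nesting}
\overline{3B_{\alpha i}}\subset B_\alpha,\qquad
\operatorname{dist}(3B_{\alpha i},3B_{\alpha i'})\geq r^{j+1}\quad\text{for }i\neq i'.
\end{equation}
In particular, the balls $3B_\alpha$ of one generation are pairwise disjoint.

Fix $0\leq\phi\in C_c^\infty(B(0,1))$ with integral one and with $\phi>0$ on $\overline{B(0,1/2)}$. For an integer $k\geq1$ set
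\begin{equation}\label{eq:potential}
\sigma(x):=N^{-k}r^{-nk}\sum_{|\alpha|=k}\phi\Big(\frac{x-x_\alpha}{r^k}\Big),\qquad
U(x):=\int_{\R^n}\frac{\sigma(y)}{|x-y|^m}\,dy,\qquad\psi:=1+\eta U .
\end{equation}
Thus $U$ is smooth and $-\Delta U=m|\Sph^{n-1}|\sigma$. For each $j\leq k$, the density $\sigma$ is supported in the balls $B_\alpha$ with $|\alpha|=j$, and each of them has mass $N^{-j}$. The ball $3B_\emptyset$ is the disjoint union of the sets
$$
D_\alpha:=3B_\alpha\setminus\bigcup_i3B_{\alpha i}\quad(|\alpha|<k),\qquad D_\alpha:=3B_\alpha\quad(|\alpha|=k).
$$
For positive functions or metrics, $A\approx B$ will mean $e^{-C\eta}B\leq A\leq e^{C\eta}B$. We stress that no constant depends on $k$ or on $\eta$.

\begin{lemma}\label{lem:potential}
There are numbers $\psi_\alpha$, for $|\alpha|\leq k$, such that $\psi_\emptyset=1$ and
\begin{equation}\label{eq:psi-alpha}
cb^{|\alpha|}\leq\psi_\alpha\leq Cb^{|\alpha|},\qquad\psi\approx\psi_\alpha\ \text{ on }\overline{D_\alpha}.
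\end{equation}
Moreover, $\psi_{\alpha i}\approx\psi_\alpha$ whenever $|\alpha|<k$.
\end{lemma}

\begin{proof}
Let $|\alpha|=j$. Write $U=U_\alpha'+U_\alpha''$, where $U_\alpha'$ is the potential of the part of $\sigma$ in $B_\alpha$, and define $\psi_\alpha:=1+\eta U_\alpha''(x_\alpha)$.

For $0\leq l<j$, the part of $\sigma$ in $B_{\alpha|l}\setminus B_{\alpha|(l+1)}$ has mass between $N^{-l}/2$ and $N^{-l}$. By \eqref{eq:nesting}, the distance from a point of its support to a point of $\overline{3B_\alpha}$ lies between $r^{l+1}$ and $2r^l$. By \eqref{eq:parameters}, its potential on $\overline{3B_\alpha}$ lies between $2^{-m-1}b^l$ and $Nb^{l+1}$, and has gradient at most $mN(b/r)^{l+1}$. We sum over $l$ and use $\eta\sum_{l<j}b^l=b^j-1$. This gives the bounds for $\psi_\alpha$, and also
\begin{equation}\label{eq:outer}
|U_\alpha''-U_\alpha''(x_\alpha)|\leq3r^j\cdot C(b/r)^j\leq Cb^j\qquad\text{on }\overline{3B_\alpha}.
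\end{equation}

If $j<k$, the support of $\sigma$ in $B_\alpha$ has distance at least $r^{j+1}$ from $\overline{D_\alpha}$, so $U_\alpha'\leq Nb^{j+1}$ there. If $j=k$, scaling gives $U_\alpha'\leq Cb^k$ everywhere. Together with \eqref{eq:outer}, we obtain
$$
|\psi-\psi_\alpha|\leq C\eta b^j\leq C\eta\psi_\alpha\qquad\text{on }\overline{D_\alpha},
$$
which proves \eqref{eq:psi-alpha}. The last assertion follows because $\partial(3B_{\alpha i})$ lies in both $\overline{D_\alpha}$ and $\overline{D_{\alpha i}}$.
\end{proof}

The maximum of $\psi$ tends to infinity with $k$. The next lemma shows that this is an effect of the coordinates. It uses nested radial maps, as in the classical quasiconformal deformations of Cantor sets \cite{GehringVaisala}.

\begin{lemma}\label{lem:straighten}
There is a diffeomorphism $F$ of $\R^n$, equal to the identity outside $3B_\emptyset$, such that
\begin{equation}\label{eq:straighten}
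F^*g_E\approx\psi^{4/m}g_E\qquad\text{on }\R^n .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(B(0,3))$ with $0\leq\chi\leq1$ and $\chi=1$ on $B(0,2)$. For $1\leq|\alpha|=j\leq k$, put
$$
\lambda_\alpha:=\Big(\frac{\psi_\alpha}{\psi_{\alpha|(j-1)}}\Big)^{2/m},\qquad
\Phi_\alpha(x):=x+(\lambda_\alpha-1)\,\chi\Big(\frac{x-x_\alpha}{r^j}\Big)(x-x_\alpha).
$$
Lemma \ref{lem:potential} gives $|\lambda_\alpha-1|\leq C\eta$, and so $|D\Phi_\alpha-\mathrm{Id}|\leq C\eta$. Hence $\Phi_\alpha$ is a diffeomorphism of $\R^n$ with compact support in $3B_\alpha$. It maps $3B_\alpha$ onto itself, and $D\Phi_\alpha=\lambda_\alpha\mathrm{Id}$ on $B_\alpha$. Let $F_j$ be the composition of the maps $\Phi_\alpha$ with $|\alpha|=j$, whose supports are disjoint, and let
$$
F:=F_1\circ F_2\circ\cdots\circ F_k .
$$

Take $x\in D_\alpha$ with $|\alpha|=j\geq1$. The maps $F_l$ with $l>j$ are the identity near $x$. The map $F_j$ sends $x$ to a point of $3B_\alpha\subset B_{\alpha|(j-1)}$. If $j\geq2$, then $F_{j-1}$ has differential $\lambda_{\alpha|(j-1)}\mathrm{Id}$ at this point and sends it into $3B_{\alpha|(j-1)}\subset B_{\alpha|(j-2)}$. Continuing in this way, we find
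$$
DF(x)=\lambda_{\alpha|1}\cdots\lambda_{\alpha|(j-1)}\,D\Phi_\alpha(x)=\psi_{\alpha|(j-1)}^{2/m}\,D\Phi_\alpha(x).
$$
Since $\psi_{\alpha|(j-1)}\approx\psi_\alpha\approx\psi(x)$, this is \eqref{eq:straighten} at $x$. On $D_\emptyset$ and outside $3B_\emptyset$ we have $DF=\mathrm{Id}$ and $\psi\approx1$.
\end{proof}

\begin{proposition}\label{prop:examples}
Let $n\geq3$. There are positive constants $A_n,a_n,\eta_n$ such that, for $0<\eta\leq\eta_n$, the sphere $\Sph^n$ carries smooth metrics $g_{\eta,k}$, $k\geq1$, with
\begin{equation}\label{eq:examples}
e^{-A_n\eta}g_{\Sph^n}\leq g_{\eta,k}\leq e^{A_n\eta}g_{\Sph^n},\qquad R_{g_{\eta,k}}\geq n(n-1),
\end{equation}
and
\begin{equation}\label{eq:examples-diverge}
\lim_{k\to\infty}\int_{\Sph^n}R_{g_{\eta,k}}^q\,dV_{g_{\eta,k}}=\infty\qquad\text{for all }q\geq1-a_n\eta .
\end{equation}
\end{proposition}

\begin{proof}
Let $p:=(n+2)/m$. The metric $u^{4/m}g_E$ has scalar curvature
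\begin{equation}\label{eq:conformal}
R=\frac{4(n-1)}m\,u^{-p}(-\Delta u).
\end{equation}
The function $u_*:=(1+\eta|x|^2)^{-m/2}$ satisfies $-\Delta u_*=nm\eta u_*^p$. We identify $\R^n\cup\{\infty\}$ with $\Sph^n$ so that $g_*:=u_*^{4/m}g_E$ equals $(4\eta)^{-1}g_{\Sph^n}$.

Let $w\geq0$ be the solution of $-\Delta w=nm\,\chi(x/2)\,\psi^p$ that vanishes at infinity. By Lemma \ref{lem:potential} and $Nr^n\leq r^2$,
$$
\int_{B(0,6)}\psi^{np}\,dx\leq C+C\sum_{j=0}^k\big(r^2b^{np}\big)^j\leq C
$$
for small $\eta$. Since $|x|^{-m}$ is locally in $L^{n/(n-1)}$, H\"older's inequality gives $w\leq C(1+|x|)^{-m}$. Define
$$
u:=u_*+\eta U+\eta w,\qquad\tilde g:=u^{4/m}g_E .
$$
Outside $B(0,6)$ the function $U+w$ is harmonic and decaying, so its Kelvin transform is smooth at the origin. Thus $\tilde g$ is a smooth metric on $\Sph^n$.

On $3B_\emptyset$ we have $u_*\approx1$, and hence $u\approx\psi$. Outside $3B_\emptyset$ we have $U+w\leq C(1+|x|)^{-m}\leq Cu_*$, and hence $u\approx u_*$. The map $F$ preserves $3B_\emptyset$ and is the identity elsewhere, so Lemma \ref{lem:straighten} gives $F^*g_*\approx\tilde g$ on $\Sph^n$. The same two comparisons show that
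$$
-\Delta u\geq nm\eta\big(u_*^p+\chi(x/2)\psi^p\big)\geq nm\eta\,e^{-C_1\eta}u^p
$$
for some $C_1=C_1(n)$. By \eqref{eq:conformal}, $R_{\tilde g}\geq4\eta e^{-C_1\eta}n(n-1)$. Therefore
$$
g_{\eta,k}:=4\eta e^{-C_1\eta}\,(F^{-1})^*\tilde g
$$
satisfies \eqref{eq:examples}.

It suffices to prove \eqref{eq:examples-diverge} for $\tilde g$. Put $\theta:=r^2b^{4/m}$, which is less than one for small $\eta$. Let $E$ be the union of the balls $B(x_\alpha,r^k/2)$ with $|\alpha|=k$. On $E$ we have $cb^k\leq u\leq Cb^k$ and
$$
-\Delta u\geq c\eta N^{-k}r^{-nk}=c\eta\,b^kr^{-2k}.
$$
Since $p=1+4/m$ and $2n/m=2+4/m$, it follows that
$$
R_{\tilde g}\geq c\eta\,\theta^{-k}\ \text{ on }E,\qquad
V_{\tilde g}(E)\geq cN^kr^{nk}b^{2nk/m}=c\,(b\theta)^k .
$$
Consequently,
\begin{equation}\label{eq:growth-example}
\int_{\Sph^n}R_{\tilde g}^q\,dV_{\tilde g}\geq c\,(c\eta)^q\big(b\,\theta^{1-q}\big)^k .
\end{equation}
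We have $\log b\geq\eta/2$ and $0<\log(1/\theta)\leq\frac2m\log(2N)$. With $a_n:=m/(8\log(2N))$, the condition $q\geq1-a_n\eta$ gives $b\,\theta^{1-q}\geq e^{\eta/4}$. Thus \eqref{eq:growth-example} tends to infinity.
\end{proof}

We turn to the estimates along the Ricci flow, which hold for all $n\geq2$. The next lemma bounds the curvature by the entropy production \eqref{eq:production}, all the way down to the initial time. The integrations by parts are modelled on identities for gradient solitons, where $S=0$ (see \cite{MunteanuSesum}). Integral bounds for $\Ric$ against the conjugate heat kernel appear in \cite{Bamler}. For us it is essential that the bound is linear in $\delta$.

\begin{lemma}\label{lem:curvature}
There is $\eps_0=\eps_0(n)\in(0,1)$ with the following property. Let $g(s)$, $0\leq s\leq t$, be a Ricci flow on a closed manifold with $\mu(g(0),t)\geq-\delta$ and $|\Rm|\leq\eps_0/s$. Then, for every $x\in M$, the conjugate heat kernel based at $(x,t)$ satisfies
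\begin{equation}\label{eq:curvature}
\int_0^t\int_M|\Rm|^2\,dK_s\,ds\leq\frac{C\delta}t,\qquad\text{and}\qquad|\Rm|^2(x,t)\leq\frac{C\delta}{t^2}.
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may assume $t=1$. Write $\|\cdot\|$ for the norm of $L^2(dK_s)$, and put
$$
E_j(s):=\|\nabla^j\Rm\|^2,\qquad J:=\int_0^{1/2}E_0\,ds<\infty .
$$
For $s\leq1/2$ we have $1/2\leq\tau\leq1$, so Theorem \ref{thm:Perelman} gives
\begin{equation}\label{eq:S-small}
\int_0^{1/2}\|S\|^2\,ds\leq\delta .
\end{equation}
The constants $C$ below are independent of $\eps_0$.

\emph{Step 1: parabolic estimates.} By \eqref{eq:evolution} and \eqref{eq:duality}, for $\eps_0$ small,
\begin{equation}\label{eq:E-ode}
|E_0'+2E_1|\leq\frac{E_0}{2s},\qquad E_1'+2E_2\leq\frac{E_1}{2s}.
\end{equation}
Integrating $(sE_0)'$ and $(s^2E_1)'$ over $(0,1/2)$, we get
\begin{equation}\label{eq:energy}
\frac J2\leq\frac12E_0(1/2)+2\int_0^{1/2}sE_1\,ds\leq\frac{3J}2,\qquad
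\int_0^{1/2}s^2E_2\,ds\leq\frac54\int_0^{1/2}sE_1\,ds\leq J .
\end{equation}
By \eqref{eq:E-ode}, $E_0(s)/\sqrt s$ is nonincreasing. This has two consequences. First, $E_0(1/2)\leq C\int_{1/4}^{1/2}sE_0\,ds$, so that
\begin{equation}\label{eq:J-upper}
J\leq C\int_0^{1/2}s(E_0+E_1)\,ds .
\end{equation}
Second, $E_0(s)\leq\sqrt2E_0(1/2)\leq CJ$ for $1/2\leq s<1$. Since $E_0(s)\to|\Rm|^2(x,1)$ as $s\to1$, both inequalities in \eqref{eq:curvature} will follow from $J\leq C\delta$.

\emph{Step 2: two identities at a fixed time $0<s\leq1/2$.} We use orthonormal frames and the convention $\Ric_{jl}=R_{ijil}$, and we integrate by parts using $\int_M(\nabla_iX_i-X_i\nabla_if)\,dK_s=0$. The contracted Bianchi identity and the Ricci identity give
\begin{equation}\label{eq:D}
P_{jkl}:=\nabla_iR_{ijkl}-R_{ijkl}\nabla_if=\nabla_kS_{jl}-\nabla_lS_{jk}.
\end{equation}
By the second Bianchi identity, an integration by parts and a commutation of derivatives,
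\begin{align*}
E_1&=2\int_M\nabla_aR_{ijkl}\nabla_iR_{ajkl}\,dK_s
=-2\int_MR_{ijkl}\big(\nabla_a\nabla_iR_{ajkl}-\nabla_af\,\nabla_iR_{ajkl}\big)\,dK_s\\
&=-2\int_MR_{ijkl}\big(\nabla_iP_{jkl}+\nabla_i\nabla_af\,R_{ajkl}\big)\,dK_s+\int_M\Rm*\Rm*\Rm\,dK_s .
\end{align*}
Here $*$ denotes a linear combination of contractions. We integrate the term with $\nabla_iP_{jkl}$ by parts and substitute $\nabla^2f=S-\Ric+g/(2\tau)$. The result is
$$
E_1+\frac{E_0}\tau=2\|P\|^2+\int_M\big(S*\Rm*\Rm+\Rm*\Rm*\Rm\big)\,dK_s .
$$
Since $\tau\leq1$ and $s|\Rm|\leq\eps_0$, we obtain
\begin{equation}\label{eq:weitzenbock}
s(E_0+E_1)\leq2s\|P\|^2+C\eps_0\big(E_0+\|S\|^2\big).
\end{equation}
On the other hand, the second expression in \eqref{eq:D} gives
\begin{equation}\label{eq:D-parts}
\|P\|^2=-2\int_MS_{jl}\big(\nabla_kP_{jkl}-P_{jkl}\nabla_kf\big)\,dK_s\leq C\|S\|\,\|Z\|,
\end{equation}
where, by the first expression in \eqref{eq:D}, we may take
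$$
Z:=|\nabla^2\Rm|+|\nabla\Rm||\nabla f|+|\Rm||\nabla^2f|+|\Rm||\nabla f|^2 .
$$

\emph{Step 3: the estimate of $Z$.} Put $H:=E_0+sE_1+s^2E_2+\|S\|^2$. We claim that
\begin{equation}\label{eq:Z}
s^2\|Z\|^2\leq CH .
\end{equation}
For any tensor $Y$, integration by parts gives $\int|Y|^2|\nabla f|^2\,dK_s=\int\big(\langle\nabla|Y|^2,\nabla f\rangle+|Y|^2\Delta f\big)\,dK_s$. By Young's inequality,
\begin{equation}\label{eq:hardy}
\int_M|Y|^2|\nabla f|^2\,dK_s\leq4\|\nabla Y\|^2+C\int_M|Y|^2|\nabla^2f|\,dK_s .
\end{equation}
Since $s\leq\tau$, \eqref{eq:S} gives $|\nabla^2f|\leq|S|+C/s$. Hence
\begin{equation}\label{eq:Z1}
s^2\int_M|\Rm|^2|\nabla^2f|^2\,dK_s\leq C\big(\|S\|^2+E_0\big)\leq CH .
\end{equation}
Next we take $Y=\nabla\Rm$ in \eqref{eq:hardy} and use $|\nabla\Rm|\leq Cs^{-3/2}$. This gives
\begin{equation}\label{eq:Z2}
s^2\int_M|\nabla\Rm|^2|\nabla f|^2\,dK_s\leq4s^2E_2+CsE_1+C\sqrt{sE_1}\,\|S\|\leq CH .
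\end{equation}
Finally we take $Y=\Rm\otimes\nabla f$ in \eqref{eq:hardy} and apply Young's inequality to the last term, which yields
$$
\int_M|\Rm|^2|\nabla f|^4\,dK_s\leq C\int_M\big(|\nabla\Rm|^2|\nabla f|^2+|\Rm|^2|\nabla^2f|^2\big)\,dK_s .
$$
Together with \eqref{eq:Z1} and \eqref{eq:Z2}, this proves \eqref{eq:Z}.

By \eqref{eq:D-parts} and \eqref{eq:Z}, $s\|P\|^2\leq C\|S\|\sqrt H$. By \eqref{eq:S-small} and \eqref{eq:energy}, $\int_0^{1/2}H\,ds\leq3J+\delta$. We integrate \eqref{eq:weitzenbock} and use \eqref{eq:J-upper} to conclude that
$$
J\leq C\sqrt{\delta(J+\delta)}+C\eps_0(J+\delta).
$$
For $\eps_0$ small, this forces $J\leq C\delta$.
\end{proof}

\begin{corollary}\label{cor:flow}
Let $(M^n,g)$ be closed and satisfy \eqref{eq:hypothesis}, with $\delta$ sufficiently small in terms of $n$. Then the Ricci flow starting at $g$ exists on $[0,1]$. If $h$ is the solution of
\begin{equation}\label{eq:h}
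\Box h=2|\Ric|^2,\qquad h(\cdot,0)=0,
\end{equation}
then, for $0<t\leq1$,
\begin{equation}\label{eq:flow-bounds}
R\geq-\delta,\qquad|\Rm|\leq\frac{C\sqrt\delta}t,\qquad0\leq h\leq\frac{C\delta}t .
\end{equation}
\end{corollary}

\begin{proof}
The inequality $t|\Rm|\leq\eps_0$ holds for small $t$. As long as it holds and $t\leq1$, Lemma \ref{lem:curvature} improves it to $t|\Rm|\leq C\sqrt\delta\leq\eps_0/2$. By continuity it never fails for $t\leq1$, and so the flow exists on $[0,1]$. By \eqref{eq:duality},
$$
h(x,t)=2\int_0^t\int_M|\Ric|^2\,dK_s\,ds,
$$
and the bound for $h$ follows from \eqref{eq:curvature}.
\end{proof}

The derivative of the total scalar curvature is $\int(2|\Ric|^2-R^2)\,dV$, which has no sign for $n\geq3$. Adding a multiple of $h$ cancels the negative term, at the price of an error of relative size $\delta/t$.

\begin{proposition}\label{prop:growth}
In the setting of Corollary \ref{cor:flow}, there is $\beta=C\delta$ such that
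\begin{equation}\label{eq:growth}
\int_M\big(R_{g(t)}+\delta\big)\,dV_{g(t)}\leq C\sqrt\delta\,t^{-\beta}\,V_g(M)\qquad\text{for }0<t\leq1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $y:=R+\delta+\frac n2h$ and $Y(t):=\int_My\,dV_{g(t)}$. By \eqref{eq:flow-bounds}, we have $y\geq\max\{R,0\}$ and $0\leq\delta+\frac n2h\leq\beta/t$ with $\beta=C\delta$. Since $n|\Ric|^2\geq R^2$,
$$
Y'(t)=\int_M\Big((n+2)|\Ric|^2-R^2-R\big(\delta+\tfrac n2h\big)\Big)\,dV_{g(t)}\geq-\frac\beta tY(t).
$$
Thus $t^\beta Y(t)$ is nondecreasing. The bound $R\geq-\delta$ gives $V_{g(1)}(M)\leq e^\delta V_g(M)$, so $Y(1)\leq C\sqrt\delta\,V_g(M)$ by \eqref{eq:flow-bounds}. As $R+\delta\leq y$, we obtain \eqref{eq:growth}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Let $g(s)$ be the flow of Corollary \ref{cor:flow}, write $V:=V_g(M)$, and take $\delta_n\leq1$ so small that $\beta\leq1/2$. Given $\lambda>0$, put $t:=\min\{1,1/\lambda\}$. Let $\rho$ solve the conjugate heat equation
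$$
-\partial_s\rho=\Delta\rho-R\rho\quad\text{on }M\times[0,t],\qquad\rho(\cdot,t)=1,
$$
and set $\rho_0:=\rho(\cdot,0)$. The maximum principle gives $0<\rho_0\leq e^{\delta t}$. The integral $\int_M\rho\,dV_{g(s)}$ is constant in $s$. Since $\Box R\geq0$, the integral $\int_M(R+\delta)\rho\,dV_{g(s)}$ is nondecreasing. Proposition \ref{prop:growth} therefore yields
\begin{equation}\label{eq:good-set}
\int_M(R_g+\delta)\rho_0\,dV_g\leq C\sqrt\delta\,t^{-\beta}V
\end{equation}
and
\begin{equation}\label{eq:bad-set}
\int_M\big(e^{\delta t}-\rho_0\big)\,dV_g=\big(e^{\delta t}-1\big)V+\int_0^t\int_MR\,dV_{g(s)}\,ds\leq C\sqrt\delta\,t^{1-\beta}V .
\end{equation}
The integrands on the left of \eqref{eq:good-set} and \eqref{eq:bad-set} are nonnegative. The first is at least $\lambda/2$ on $\{R_g>\lambda,\ \rho_0\geq1/2\}$, and the second is at least $1/2$ on $\{\rho_0<1/2\}$. Hence
$$
\overline V_g(\{R_g>\lambda\})\leq C\sqrt\delta\,t^{-\beta}\Big(\frac1\lambda+t\Big)\leq\frac{C\sqrt\delta}\lambda\max\{1,\lambda\}^\beta,
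$$
which is \eqref{eq:weak-type}. For $0<q<1-C_n\delta$, integrating the distribution function and using $R_g\geq-1$ gives
$$
\int_M|R_g|^q\,\dbarV g\leq1+\frac{C_n\sqrt\delta}{1-C_n\delta-q}.
$$

(2) Put $\eta:=\delta/(6n^2A_n)$, which is at most $\eta_n$ if $\delta_n$ is small. By \eqref{eq:mu-basic}, there is $\Lambda=\Lambda(n,\delta)$ such that
$$
\mu(g_{\Sph^n},\tau)\geq-\frac\delta2\qquad\text{for }0<\tau\leq\frac2\Lambda .
$$
Define $g_k:=\Lambda g_{\eta,k}$, with $g_{\eta,k}$ from Proposition \ref{prop:examples}. Then $R_{g_k}>0$. For $0<\tau<2$, Proposition \ref{prop:comparison} with $a=A_n\eta$ gives
$$
\mu(g_k,\tau)=\mu\Big(g_{\eta,k},\frac\tau\Lambda\Big)\geq\mu\Big(g_{\Sph^n},e^{-4na}\frac\tau\Lambda\Big)-\frac\delta2\geq-\delta .
$$
So every $g_k$ satisfies \eqref{eq:hypothesis}. The factor $\Lambda$ does not depend on $k$, and the volumes of the $g_k$ are bounded by \eqref{eq:examples}. Thus \eqref{eq:divergence} follows from \eqref{eq:examples-diverge}, with $c_n:=a_n/(6n^2A_n)$.

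The case $q=1$ of \eqref{eq:divergence} shows that \eqref{eq:conjecture} fails for every choice of $\eps$ and $\delta$.
\end{proof}

\begin{remark}\label{rem:surface}
For $n=2$, the total scalar curvature is constant along the flow by the Gauss--Bonnet formula. Corollary \ref{cor:flow} at $t=1$ gives $\int_MR_g\,\dbarV g\leq C\sqrt\delta$. Since $|R_g|\leq R_g+2\delta$, the conjecture holds for surfaces.
\end{remark}

\section{Applications to $C^0$ convergence and the ADM mass}\label{sec:application}

Buzano and Wang \cite{BW} showed that, for $n\geq3$, metrics on $\Sph^n$ with the volume of the round sphere and almost its entropy can stay away from it in the Gromov--Hausdorff distance. Our examples degenerate in a different way. They converge uniformly and satisfy the scalar curvature bound in Bray's conjecture, but their total scalar curvature is unbounded.

\begin{theorem}\label{thm:C0}
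For $n\geq3$, there are smooth metrics $g_i$ on $\Sph^n$ converging to $g_{\Sph^n}$ in $C^0$ such that
$$
R_{g_i}\geq n(n-1),\qquad\liminf_{i\to\infty}\nu(g_i)\geq\nu(g_{\Sph^n}),\qquad\int_{\Sph^n}R_{g_i}\,dV_{g_i}\to\infty .
$$
On the other hand, for every sequence of smooth metrics $g_i\to g_{\Sph^n}$ in $C^0$ with $R_{g_i}\geq n(n-1)$, and every $q\in(0,1)$, the integrals $\int_{\Sph^n}R_{g_i}^q\,dV_{g_i}$ are bounded.
\end{theorem}

\begin{proof}
Take $\eta_i\to0$. By \eqref{eq:examples-diverge}, we can choose $k_i$ so that $g_i:=g_{\eta_i,k_i}$ has total scalar curvature at least $i$. Taking the infimum over $\tau$ in \eqref{eq:comparison} gives $\nu(g_i)\geq\nu(g_{\Sph^n})-3n^2A_n\eta_i$. This proves the first statement.

For the second, fix $\delta\leq\delta_n$ with $q<1-C_n\delta$, and let $\Lambda$ be as in Section \ref{sec:proof}. By Proposition \ref{prop:comparison}, $\Lambda g_i$ satisfies \eqref{eq:hypothesis} for all large $i$. Theorem \ref{thm:main}(1) then applies.
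\end{proof}

For time-symmetric initial data in general relativity, $\int R\,dV$ is proportional to the total energy of the matter. It can exceed the corresponding multiple of the ADM mass because the interaction energy of separated bodies is negative, as computed by Brill and Lindquist \cite{BrillLindquist}. This is the effect that our construction repeats in each generation. It can be made arbitrarily large while the metric stays almost Euclidean.

\begin{theorem}\label{thm:ADM}
For $n\geq3$ and $\eps\in(0,1)$, there is a smooth asymptotically flat metric $g$ on $\R^n$, with nonnegative and compactly supported scalar curvature, such that
$$
(1-\eps)g_E\leq g\leq(1+\eps)g_E,\qquad m_{\mathrm{ADM}}(g)\leq\eps,\qquad\int_{\R^n}R_g\,dV_g\geq\frac1\eps .
$$
\end{theorem}

\begin{proof}
Let $g:=(F^{-1})^*(\psi^{4/m}g_E)$, with $\psi$ as in \eqref{eq:potential}. By Lemma \ref{lem:straighten}, $g\approx g_E$. Near infinity $F$ is the identity and $\psi=1+\eta|x|^{2-n}+O(|x|^{1-n})$ is harmonic, so $m_{\mathrm{ADM}}(g)=2\eta$. By \eqref{eq:conformal}, $R_g$ is nonnegative and compactly supported. By Lemma \ref{lem:potential},
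$$
\int_{\R^n}R_g\,dV_g=4(n-1)|\Sph^{n-1}|\,\eta\int_{\R^n}\psi\,\sigma\,dx\geq c\eta(1+\eta)^k .
$$
Choose first $\eta$ small and then $k$ large.
\end{proof}

\end{document}
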